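# A short variational proof of free boundary regularity for the $p(x)$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández Bonder, Martínez and Wolanski proved that the free boundary of a locally Lipschitz minimizer of $\int |\nabla u|^{p(x)}/p(x)+\lambda(x)\chi_{\{u>0\}}$ is $C^{1,\gamma}$ outside an $\mathcal H^{N-1}$-null set, when $p$ is Lipschitz and $\lambda$ is Hölder. We give a short proof. After the coefficients are frozen and a null Lagrangian is subtracted, the energy is comparable to $\int_{\{u>0\}}|\nabla u-a|^2$. Two elementary variations show that this quantity decays. The proof uses no barriers, viscosity solutions or variable exponent regularity theory, and it needs $p$ to be only Hölder continuous.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open, and let $1<p_-\le p(x)\le p_+<\infty$ and $0<\lambda_-\le\lambda(x)\le\lambda_+<\infty$. Put
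$$F_x(\xi)=\frac{|\xi|^{p(x)}}{p(x)},\qquad J(v;B)=\int_B \big(F_x(\nabla v)+\lambda(x)\chi_{\{v>0\}}\big)\,dx,\qquad \lambda^*(x)=\Big(\frac{p(x)\lambda(x)}{p(x)-1}\Big)^{1/p(x)}.$$
A *local minimizer* is a Sobolev function $u\ge0$ of locally finite energy such that $J(u;B)\le J(v;B)$ whenever $B\Subset\Omega$ is a ball and $v-u$ has compact support in $B$. The minimizers with nonnegative boundary data studied in [FMW] are local minimizers; they are nonnegative by comparison with $u^+$.

Write $U=\{u>0\}$ and $\Gamma=\Omega\cap\partial U$. Let $\Gamma^*$ be the set of $x\in\Gamma$ at which $(U-x)/r$ converges in $L^1_{\rm loc}$, as $r\to0$, to a half-space $\{y\cdot\nu(x)>0\}$ with $|\nu(x)|=1$.

**Theorem 1.** *Let $p,\lambda\in C^{0,\alpha}_{\rm loc}(\Omega)$ with $0<\alpha\le1$, and let $u$ be a locally Lipschitz local minimizer. Set*
$$\kappa=\min\{1,p_--1\},\qquad \gamma=\alpha\kappa/6 .$$
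*Then $\mathcal H^{N-1}(\Gamma\setminus\Gamma^*)=0$, and near each point of $\Gamma^*$ the set $\Gamma$ is a $C^{1,\gamma}$ graph with $U$ on one side.*

For Lipschitz $p$ this gives the main theorem of [FMW], Theorem 1.3 there.

### Previous results

The theorem is due to Alt and Caffarelli [AC] for $p\equiv2$, and to Danielli and Petrosyan [DP] for constant $p$. The proof in [FMW] follows their scheme. It uses barriers, a representation of the measure $\Delta_{p(x)}u$, flatness classes, a differential inequality for $|\nabla u|$ and a nonhomogeneous blow-up, and it refers to [AC, DP] for substantial parts. Lederman and Wolanski [LW1, LW2] extended this scheme to inhomogeneous problems. Lipschitz continuity of minimizers, proved in [FMW] for $p\ge2$, holds without that restriction [Ly, LW2].

The simplest previous route that I know uses De Silva's viscosity method [DS]. It was adapted to constant $p$ in [LR] and to variable $p$ by Ferrari and Lederman [FL]. It requires an interior Harnack inequality for the difference between $u$ and a plane, barriers, an iterated Harnack inequality at the free boundary, and a viscosity linearization. To reach the theorem, one must also prove that minimizers are viscosity solutions and are flat at almost every free boundary point. Both routes differentiate $p$.

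For constant $p$, De Rosa, Neumayer and Yu [DNY] recently showed that the singular set has dimension less than $N-2$. Their treatment of flat points also uses viscosity solutions.

### What is new

The contribution is a direct proof from minimality, complete in Sections 2–5. It rests on the identity (3.2), which turns the energy into an excess integrated over $U$ only. Lowering the graph of $u$ and sliding it sideways then give a Caccioppoli inequality and the linearized Neumann problem. These replace all the barrier, Harnack and viscosity steps above.

The variable exponent enters only through an error $O(r^\alpha)$. This is why Hölder continuity of $p$ suffices, which to my knowledge is also new.

The scheme of excess decay by linearization is De Giorgi's [DG], in the form used by Evans [Ev]. Andersson [An] used linearization without comparison principles for the Signorini problem. For classical solutions with $p\equiv2$, Long and Zhou [LZ] use a Caccioppoli estimate with a shifted test function, as in Lemma 4, and an $L^2$ linearization to a Neumann problem. The competitor in Lemma 2 and its use for the perimeter bound are known; see [V].

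### Results used without proof

Besides basic facts on Sobolev spaces and harmonic functions, the proof of Theorem 1 uses two classical results. Neither concerns free boundary problems or variable exponents.

**(I)** (De Giorgi, Federer; [AFP, Theorems 3.59 and 3.61].) If $U$ has locally finite perimeter in $\Omega$, then for $\mathcal H^{N-1}$-a.e. $x\in\Omega$ the sets $(U-x)/r$ converge in $L^1_{\rm loc}$, as $r\to0$, to $\emptyset$, to $\mathbb R^N$ or to a half-space.

**(II)** For constant $p\in(1,\infty)$, a Lipschitz $p$-harmonic function $w$ on $\mathbb R^N$ is affine. Indeed, the interior $C^{1,\mu}$ estimate [DB, Le] gives $[\nabla w]_{C^{0,\mu}(B_R)}\le CR^{-\mu}\|\nabla w\|_\infty$, and we let $R\to\infty$.

### Conventions

The theorem is local. So in Sections 2–5 we assume that $\Omega$ is a ball of radius at most $1$, that $p,\lambda\in C^{0,\alpha}(\overline\Omega)$, and that $u$ is $L$-Lipschitz with $L\ge1$. Constants $c,C>0$ depend only on $N,L,\alpha,p_\pm,\lambda_\pm$ and the Hölder norms.

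We write $u_{x,r}(y)=u(x+ry)/r$ and $y=(y',y_N)$. We often use that the gradient of a Sobolev function vanishes a.e. on its zero set.

## 2. Perimeter and nondegeneracy

**Lemma 2.** *The set $U$ has locally finite perimeter in $\Omega$. If $x\in\overline U$ and $B_r(x)\subset\Omega$, then*
$$|U\cap B_r(x)|\ge cr^N,\qquad \sup_{B_r(x)}u\ge cr .$$

*Proof.* We first show that, for any ball $B_{2r}(x)\subset\Omega$ and any $t>0$,
$$|\{0<u\le t\}\cap B_r(x)|\le C\min\{t/r,1\}\,|U\cap B_{2r}(x)|. \tag{2.1}$$
This is trivial for $t\ge r$. For $t<r$, take $0\le\eta\in C_c^\infty(B_{2r}(x))$ with $\eta=1$ on $B_r(x)$ and $|\nabla\eta|\le2/r$. Replacing $u$ by $(u-t\eta)^+$ increases the gradient term of $J$ by at most $C(t/r)|U\cap B_{2r}(x)|$. It decreases the volume term by at least $\lambda_-|\{0<u\le t\}\cap B_r(x)|$. Minimality gives (2.1).

By (2.1), $\int_{B_r(x)}|\nabla\min\{u/t,1\}|\le Cr^{N-1}$. Letting $t\to0$ gives $\chi_U\in BV_{\rm loc}(\Omega)$.

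Put $\omega(x,r)=r^{-N}|U\cap B_r(x)|$ and $t=\sup_{B_r(x)}u$. Since $u$ is $L$-Lipschitz, $U\cap B_{2r}(x)$ contains a ball of radius $\min\{t/L,r\}$. Hence $\min\{t/r,1\}\le C\omega(x,2r)^{1/N}$, and (2.1) yields
$$\omega(x,r)\le C\,\omega(x,2r)^{1+1/N}.$$
So there is $c_0>0$ such that $\omega(z,\rho)\le c_0$ implies $\omega(z,2^{-j}\rho)\to0$, which is impossible for $z$ in the open set $U$.

If $x\in\overline U$ and $B_r(x)\subset\Omega$, choose $z\in U\cap B_{r/2}(x)$. Then $|U\cap B_r(x)|\ge|U\cap B_{r/2}(z)|\ge c_0(r/2)^N$. This is the first bound. The second follows from the first and (2.1), both used with radius $r/2$, taking $t=\sup_{B_r(x)}u$. ∎

## 3. The energy as an excess

Fix $x\in\Gamma$, a ball $B_r(x)\subset\Omega$, and a vector $a$ with $|a|=\lambda^*(x)$. Write
$$v=u_{x,r},\qquad P=\{v>0\}\cap B_1,\qquad F=F_x,\qquad A=D^2F(a),\qquad e=a/|a| .$$
Call $\tilde v$ a *competitor* if it is $2L$-Lipschitz on $B_1$ and $\tilde v-v$ has compact support in $B_1$. For $|\xi|\le2L$ we have $|F_z(\xi)-F(\xi)|+|\lambda(z)-\lambda(x)|\le C|z-x|^\alpha$. So every competitor satisfies
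$$\int_{B_1}\big(F(\nabla v)+\lambda(x)\chi_{\{v>0\}}\big)\le\int_{B_1}\big(F(\nabla\tilde v)+\lambda(x)\chi_{\{\tilde v>0\}}\big)+Cr^\alpha. \tag{3.1}$$

Define
$$G(\xi)=F(\xi)-F(a)-DF(a)\cdot(\xi-a)\ge0 .$$
The condition $|a|=\lambda^*(x)$ says exactly that $DF(a)\cdot a-F(a)=\lambda(x)$. Therefore, for every Lipschitz $\tilde v\ge0$,
$$F(\nabla\tilde v)+\lambda(x)\chi_{\{\tilde v>0\}}=\chi_{\{\tilde v>0\}}\,G(\nabla\tilde v)+DF(a)\cdot\nabla\tilde v\quad\text{a.e.} \tag{3.2}$$
The integral of the last term is the same for all competitors. Thus every nonnegative competitor satisfies
$$\int_PG(\nabla v)\le\int_{\{\tilde v>0\}}G(\nabla\tilde v)+Cr^\alpha. \tag{3.3}$$

Set $\sigma=\chi_P\,DG(\nabla v)=DF(\nabla v)-\chi_P\,DF(a)$.

**Lemma 3 (two variations).** *For Lipschitz $\varphi\ge0$ with compact support in $B_1$,*
$$\int\sigma\cdot\nabla\varphi\le Cr^{3\gamma}\|\nabla\varphi\|_\infty. \tag{3.4}$$
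*For every $\varphi\in C_c^\infty(B_1)$,*
$$\Big|\int_P\big(\partial_ev\;\sigma\cdot\nabla\varphi-G(\nabla v)\,\partial_e\varphi\big)\Big|\le Cr^{3\gamma}\|\nabla\varphi\|_\infty. \tag{3.5}$$

*Proof.* Normalize $\|\nabla\varphi\|_\infty=1$ and take $t=r^{\alpha/2}/2$. Then $t\le1/2$ and $t^\kappa+r^\alpha/t\le3r^{3\gamma}$. Note that $DG$ is $\kappa$-Hölder on bounded sets, uniformly in $x$.

*Lowering.* Let $\tilde v=(v-t\varphi)^+$. Since $\{\tilde v>0\}\subset P$ and $G\ge0$,
$$\int_{\{\tilde v>0\}}G(\nabla\tilde v)\le\int_PG(\nabla v-t\nabla\varphi)\le\int_PG(\nabla v)-t\int\sigma\cdot\nabla\varphi+Ct^{1+\kappa}.$$
Insert this in (3.3) and divide by $t$ to get (3.4).

*Sliding.* The map $\Phi(y)=y+t\varphi(y)e$ is a diffeomorphism of $B_1$, with Jacobian $1+t\partial_e\varphi$ and $2$-Lipschitz inverse. For the competitor $\tilde v=v\circ\Phi^{-1}$, a change of variables gives
$$\begin{aligned}\int_{\{\tilde v>0\}}G(\nabla\tilde v)&=\int_PG\Big(\nabla v-\frac{t\,\partial_ev\,\nabla\varphi}{1+t\partial_e\varphi}\Big)(1+t\partial_e\varphi)\\&=\int_PG(\nabla v)-t\int_P\big(\partial_ev\;\sigma\cdot\nabla\varphi-G(\nabla v)\,\partial_e\varphi\big)+O(t^{1+\kappa}).\end{aligned}$$
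Using (3.3) for both $\varphi$ and $-\varphi$ gives (3.5). ∎

**Lemma 4 (linearized equation and Caccioppoli inequality).** *Let $\mathcal E=\int_P|\nabla v-a|^2$. For $\varphi\in C_c^\infty(B_1)$,*
$$\Big|\int\sigma\cdot\nabla\varphi\Big|+\Big|\int_PA(\nabla v-a)\cdot\nabla\varphi\Big|\le C(\mathcal E+r^{3\gamma})\|\nabla\varphi\|_\infty. \tag{3.6}$$
*Let $\eta\in C_c^\infty(B_1)$, $|b|\le1$, $w=v-a\cdot y-b$ and $m=\sup_{P\cap\operatorname{supp}\eta}|w|$. Then*
$$\int_P\eta^2|\nabla w|^2\le C\int_P|\nabla\eta|^2w^2+C_\eta\,(m\,\mathcal E+r^{3\gamma}), \tag{3.7}$$
*where $C_\eta$ may also depend on $\eta$.*

*Proof.* For $|\xi|\le L$ we have
$$G(\xi)+|DG(\xi)|^2+|DG(\xi)-A(\xi-a)|\le C|\xi-a|^2,\qquad DG(\xi)\cdot(\xi-a)\ge c|\xi-a|^2 .$$
Near $a$ these follow from Taylor's formula, because $c\le|a|\le C$. Away from $a$ they follow from compactness and the strict convexity of $F$.

Since $\big|\partial_ev-|a|\big|\le|\nabla v-a|$, the integral in (3.5) differs by $O(\mathcal E\|\nabla\varphi\|_\infty)$ from $|a|$ times either integral in (3.6). This proves (3.6).

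Next use (3.4) with $\varphi=\eta^2(w+m)^+$, which equals $\eta^2(w+m)$ on $P$. Since $v(0)=0$, we have $|w|,m\le C$ and $\|\nabla\varphi\|_\infty\le C_\eta$. Hence
$$c\int_P\eta^2|\nabla w|^2\le\int\eta^2\sigma\cdot\nabla w\le-2\int\eta w\,\sigma\cdot\nabla\eta-m\int\sigma\cdot\nabla(\eta^2)+C_\eta r^{3\gamma}.$$
On the right, estimate the first term by $|\sigma|\le C\chi_P|\nabla w|$ and Young's inequality, and the second by (3.6). ∎

## 4. Decay of the excess

For $B_r(x)\subset\Omega$ define
$$E(x,r)=\min_{|a|=\lambda^*(x)}\ r^{-N}\int_{U\cap B_r(x)}|\nabla u-a|^2 .$$

**Lemma 5 (small excess implies flatness).** *Let $x_k\in\Gamma$, $B_{r_k}(x_k)\subset\Omega$, $v_k=u_{x_k,r_k}$ and $P_k=\{v_k>0\}\cap B_1$. Suppose that $a_k\to a\ne0$ and $\int_{P_k}|\nabla v_k-a_k|^2\to0$. Then $v_k\to(a\cdot y)^+$ uniformly in $B_1$. Moreover, each compact subset of $B_1\cap\{a\cdot y<0\}$ is disjoint from $P_k$ for large $k$.*

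*Proof.* Every subsequence has a further subsequence along which $v_k\to v$ uniformly and $\chi_{P_k}\rightharpoonup\vartheta\ge0$ weakly in $L^2$. Clearly $\vartheta=1$ on $\{v>0\}$. Since $\nabla v_k-\chi_{P_k}a_k\to0$ in $L^2$, we get $\nabla v=\vartheta a$. So $v=g(a\cdot y)$, with $g\ge0$ nondecreasing and $g(0)=0$. Thus $g(t)=0$ for $t\le0$. By Lemma 2, $g(t)>0$ for $t>0$, and so $g'=1$ there. Hence $v=(a\cdot y)^+$.

If points $y_k\in P_k$ accumulate at $y\in B_1$, Lemma 2 gives $\sup_{B_\rho(y)}v\ge c\rho$ for all small $\rho$. This forces $a\cdot y\ge0$. ∎

**Proposition 6.** *There are $\theta\in(0,1/4)$ and $\varepsilon_0>0$ with the following property. If $x\in\Gamma$, $B_r(x)\subset\Omega$, $r^\gamma\le\varepsilon\le\varepsilon_0$ and $E(x,r)\le\varepsilon^2$, then $E(x,\theta r)\le\theta\varepsilon^2$.*

*Proof.* Fix $\theta\in(0,1/4)$ and suppose that no $\varepsilon_0$ works. We show that $\theta\le C\theta^2$ with $C$ independent of $\theta$. This is false for small $\theta$, so the proposition follows.

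Take counterexamples $x_k,r_k,\varepsilon_k$ with $\varepsilon_k\to0$. Let $a_k$ attain $E(x_k,r_k)$, and let $v_k,P_k$ be as in Lemma 5. After passing to a subsequence and rotating, $p(x_k)\to p_0$ and $a_k\to se_N$ with $s>0$. Then
$$D^2F_{x_k}(a_k)\to A_0=s^{p_0-2}\operatorname{diag}(1,\dots,1,p_0-1).$$

*Step 1: the linear limit.* Let
$$B^+=B_1\cap\{y_N>0\},\qquad Q=\{|y'|<1/2,\ |y_N|<1/2\}\Subset B_1 .$$
Let $b_k$ be the mean of $v_k-a_k\cdot y$ over $B_{1/4}(e_N/2)$, and put
$$h_k=\frac{v_k-a_k\cdot y-b_k}{\varepsilon_k},\qquad\text{so that}\qquad\int_{P_k}|\nabla h_k|^2\le1 .$$
By Lemma 5, each compact subset of $B^+$ lies in $P_k$ for large $k$, and $\chi_{P_k}\to\chi_{B^+}$ a.e. The same lemma gives
$$b_k\to0,\qquad m_k:=\sup_{P_k\cap Q}|\varepsilon_kh_k|\to0 .$$
By the Poincaré inequality and Rellich's theorem, there is $h\in H^1(B^+)$ such that, along a subsequence,
$$h_k\to h\ \text{ in }L^2_{\rm loc}(B^+),\qquad \chi_{P_k}\nabla h_k\rightharpoonup\chi_{B^+}\nabla h\ \text{ in }L^2(B_1),\qquad\int_{B^+}|\nabla h|^2\le1 .$$
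Divide (3.6) by $\varepsilon_k$ and use $r_k^{3\gamma}\le\varepsilon_k^3$. In the limit,
$$\int_{B^+}A_0\nabla h\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(B_1).$$
As $A_0$ is diagonal, the even extension of $h$ solves $\operatorname{div}(A_0\nabla h)=0$ in $B_1$. It is harmonic after a stretch of $y_N$, and hence smooth. With $q=\nabla h(0)$, evenness and interior estimates give
$$q\cdot e_N=0,\qquad|h(y)-h(0)-q\cdot y|\le C|y|^2\quad\text{in }B_{1/2}. \tag{4.1}$$

*Step 2: $\chi_{P_k}h_k\to\chi_{B^+}h$ in $L^2(Q)$.* Let $0<\tau<1/4$. On $Q\cap\{y_N>\tau\}$ the convergence is known. It remains to show that $\limsup_k\|h_k\|_{L^2(P_k\cap Q\cap\{y_N<\tau\})}$ tends to $0$ with $\tau$.

Let $\zeta(y_N)$ equal $1$ for $y_N\le\tau$, equal $0$ for $y_N\ge2\tau$, and be affine in between. Put $f_k=\zeta h_k$. The Lipschitz function $v_kf_k^2$ vanishes on the top face of $Q$. By Lemma 5 it also vanishes on the bottom face for large $k$. So
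$$0=\int_Q\partial_N(v_kf_k^2)=\int_{P_k\cap Q}\big((a_k\cdot e_N+\varepsilon_k\partial_Nh_k)f_k^2+2v_kf_k\,\partial_Nf_k\big).$$
Let $\|\cdot\|$ be the norm of $L^2(P_k\cap Q)$. Since $|\varepsilon_kf_k|\le m_k$ on $P_k\cap Q$ and $\|\partial_Nh_k\|\le1$, the Cauchy–Schwarz inequality gives
$$(a_k\cdot e_N)\|f_k\|\le m_k+2\|v_k\,\partial_Nf_k\| .$$
On $\{y_N\le2\tau\}$ we have $v_k\le2s\tau+o(1)$. Therefore
$$\limsup_k\|f_k\|\le4\tau\Big(1+\tau^{-1}\|h\|_{L^2(Q\cap\{\tau<y_N<2\tau\})}\Big).$$
The right side tends to $0$ with $\tau$, as required.

*Step 3: tilting the plane.* Since $a_k\cdot q\to0$, we have $|a_k+\varepsilon_kq|=|a_k|+o(\varepsilon_k)$. So there are vectors
$$a_k'=a_k+\varepsilon_kq+o(\varepsilon_k)\qquad\text{with}\qquad|a_k'|=\lambda^*(x_k).$$
Put $w_k=v_k-a_k'\cdot y-b_k-\varepsilon_kh(0)$. Then, uniformly in $B_1$,
$$w_k/\varepsilon_k=h_k-h(0)-q\cdot y+o(1).$$
In particular, $\sup_{P_k\cap Q}|w_k|\to0$ and $\int_{P_k}|\nabla w_k|^2=O(\varepsilon_k^2)$.

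Apply (3.7) to $w_k$, with the vector $a_k'$ and a cutoff $\eta\in C_c^\infty(B_{2\theta})$ such that $\eta=1$ on $B_\theta$ and $|\nabla\eta|\le2/\theta$. The last term of (3.7) is $o(\varepsilon_k^2)$. By Step 2 and (4.1),
$$\theta\le\limsup_k\frac{E(x_k,\theta r_k)}{\varepsilon_k^2}\le C\theta^{-N-2}\int_{B_{2\theta}}|h-h(0)-q\cdot y|^2\le C\theta^2 .$$
This is the required inequality. ∎

## 5. Proof of Theorem 1

**Lemma 7.** *We have $\mathcal H^{N-1}(\Gamma\setminus\Gamma^*)=0$. If $x\in\Gamma^*$, then as $r\to0$,*
$$u_{x,r}\to\lambda^*(x)\,(y\cdot\nu(x))^+\quad\text{locally uniformly and in }H^1_{\rm loc}(\mathbb R^N),$$
*and $E(x,r)\to0$.*

*Proof.* Let $x\in\Gamma$ be a point at which $(U-x)/r\to D$ in $L^1_{\rm loc}$, where $D$ is $\emptyset$, $\mathbb R^N$ or, after a rotation, $\{y_N>0\}$. By Lemma 2 and (I), $\mathcal H^{N-1}$-almost every point of $\Gamma$ is of this kind.

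Let $r_k\to0$ be any sequence along which $v_k=u_{x,r_k}$ converges locally uniformly, say to $v$. Then $v\ge0$ is Lipschitz, $v(0)=0$, and $v=0$ outside $D$. By Lemma 2, $v\not\equiv0$, so $D\neq\emptyset$.

Put $F=F_x$ and $a=\lambda^*(x)e_N$. Applying Section 3 with radius $Rr_k$ and rescaling, we see that (3.1), (3.4) and (3.5) hold for $v_k$ in any fixed ball $B_R$, with errors tending to $0$.

*The gradients converge strongly.* For $0\le\eta\in C_c^\infty(\mathbb R^N)$, use (3.4) with
$$\varphi_k=\eta\Big(v_k-v+\sup_{\operatorname{supp}\eta}|v_k-v|\Big)\ge0 .$$
The gradients $\nabla\varphi_k=\eta(\nabla v_k-\nabla v)+o(1)$ are uniformly bounded and tend weakly to $0$. Also, $\chi_{\{v_k>0\}}DF(a)-DF(\nabla v)$ converges strongly in $L^2_{\rm loc}$. It follows that
$$\limsup_k\int\eta\,\big(DF(\nabla v_k)-DF(\nabla v)\big)\cdot(\nabla v_k-\nabla v)\le0 .$$
Since $DF$ is strictly monotone and the gradients are bounded, $\nabla v_k\to\nabla v$ locally in measure, and hence in $L^2_{\rm loc}$.

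*Identification of $v$.* Let $\varphi\in C_c^\infty(D)$ with $|\nabla\varphi|\le1$, and use $v_k+\varphi$ in (3.1). The volume term increases by at most $\lambda(x)\,|\operatorname{supp}\varphi\cap\{v_k=0\}|$, which tends to $0$. So $\int\big(F(\nabla v+\nabla\varphi)-F(\nabla v)\big)\ge0$. Thus $v$ is $p_0$-harmonic in $D$, for the constant exponent $p_0=p(x)$.

If $D=\mathbb R^N$, then $v$ is affine by (II). This contradicts $v\ge0$, $v(0)=0$ and $v\not\equiv0$. Hence $D=\{y_N>0\}$, that is, $x\in\Gamma^*$.

The odd reflection of $v|_D$ is $p_0$-harmonic in $\mathbb R^N$. So (II) gives $v=sy_N^+$ with $s>0$. Passing to the limit in (3.5), we find
$$\Big(\big(1-\tfrac1{p_0}\big)s^{p_0}-\lambda(x)\Big)\int_D\partial_N\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).$$
Therefore $s=\lambda^*(x)$, and $E(x,r_k)\le\int_{B_1}|\nabla v_k-\chi_{\{v_k>0\}}a|^2\to0$. The limit does not depend on the sequence, so the lemma follows from the Arzelà–Ascoli theorem. ∎

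It remains to show that $\Gamma$ is a $C^{1,\gamma}$ graph near a given point $x_0\in\Gamma^*$.

**Iteration.** By Lemma 7, choose $\rho$ with $B_{2\rho}(x_0)\subset\Omega$, $\rho^\gamma\le\varepsilon_0$ and $E(x_0,\rho)<\varepsilon_0^2$. By continuity, $E(x,\rho)\le\varepsilon_0^2$ for all $x$ in an open ball $W\subset B_{\rho/4}(x_0)$ centred at $x_0$.

Since $\theta\le\theta^{2\gamma}$, Proposition 6 applies inductively with $r=\theta^j\rho$ and $\varepsilon=\theta^{j\gamma}\varepsilon_0$. Writing $K$ for constants that may also depend on $\rho,\theta,\varepsilon_0$, we obtain
$$E(x,r)\le Kr^{2\gamma}\qquad\text{for }x\in\Gamma\cap W,\ 0<r\le\rho .$$

Let $a(x,r)$ attain $E(x,r)$. Suppose that $x,z\in\Gamma\cap W$, $B_{r'}(z)\subset B_r(x)$ and $r/2\le r'\le r\le\rho$. Integrating over $U\cap B_{r'}(z)$, which has measure at least $cr^N$ by Lemma 2, gives
$$|a(x,r)-a(z,r')|\le Kr^\gamma .$$
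Take first $z=x$ and sum over dyadic scales. Then take $r=2r'=2|x-z|$. It follows that $a(x)=\lim_{r\to0}a(x,r)$ exists, that $|a(x)|=\lambda^*(x)$, and that
$$|a(x,r)-a(x)|\le Kr^\gamma,\qquad|a(x)-a(z)|\le K|x-z|^\gamma. \tag{5.1}$$

**The graph.** Suppose that $x_k\to x$ in $\Gamma\cap W$, that $z_k\to x$ with $z_k\ne x_k$, and that $(z_k-x_k)/|z_k-x_k|\to\xi$. Apply Lemma 5 with $r_k=2|z_k-x_k|$ and $a_k=a(x_k,r_k)\to a(x)$. It shows that, for large $k$,
$$z_k\in U\ \text{ if }a(x)\cdot\xi>0,\qquad z_k\notin\overline U\ \text{ if }a(x)\cdot\xi<0. \tag{5.2}$$

Choose coordinates with $x_0=0$ and $a(0)=\lambda^*(0)e_N$. There is a ball $B_\delta\subset W$ such that, for all $x\in\Gamma\cap B_\delta$ and $z\in B_\delta$,
$$z_N-x_N>|z'-x'|\ \Rightarrow\ z\in U,\qquad x_N-z_N>|z'-x'|\ \Rightarrow\ z\notin\overline U. \tag{5.3}$$
Otherwise a sequence of counterexamples tending to $0$ would contradict (5.2). By (5.1) we may also assume that $a_N\ge\lambda^*(0)/2$ on $\Gamma\cap B_\delta$.

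By (5.3) with $x=0$, each segment $\{z'\}\times[-\delta/2,\delta/2]$ with $|z'|<\delta/2$ starts outside $\overline U$ and ends in $U$. So it contains a point $(z',g(z'))$ of $\Gamma$. By (5.3) again, this point is unique, $U$ meets the segment exactly above it, and $g$ is $1$-Lipschitz.

Finally, let $x=(x',g(x'))$. Taking $x_k=x$ and $z_k\in\Gamma$ in (5.2) shows that $a(x)\cdot(z-x)=o(|z-x|)$ as $z\to x$ in $\Gamma$. So $g$ is differentiable at $x'$, with
$$\nabla g(x')=-\frac{(a_1(x),\dots,a_{N-1}(x))}{a_N(x)} .$$
By (5.1), $\nabla g\in C^{0,\gamma}$. This proves Theorem 1. ∎

## 6. Two complements

This section is not needed for Theorem 1. It recovers the free boundary condition and the Lipschitz estimate of [FMW]. Neither statement is new.

**Corollary 8.** *Under the hypotheses of Theorem 1, at each $x\in\Gamma^*$ we have*
$$u(z)=\lambda^*(x)\big((z-x)\cdot\nu(x)\big)^++o(|z-x|).$$
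*Moreover, $\Delta_{p(x)}u=(\lambda^*)^{p-1}\,\mathcal H^{N-1}\llcorner\Gamma^*$ in the sense of distributions.*

*Proof.* The expansion is Lemma 7. Let $\mu=\Delta_{p(x)}u=\operatorname{div}DF_x(\nabla u)$. Comparing $u$ with $u-t\varphi$ for $\varphi\ge0$ shows that $\mu$ is a nonnegative measure. Variations supported in $U$ show that it is carried by $\Gamma$.

Testing with a cutoff gives $\mu(B_r)\le Cr^{N-1}$ locally, so $\mu$ vanishes on $\mathcal H^{N-1}$-null sets. It therefore has a density with respect to area on the $C^1$ hypersurface $\Gamma^*$. At $x\in\Gamma^*$, Lemma 7 shows that the measures $r^{1-N}\mu(x+r\,\cdot)$ converge weakly to $\lambda^*(x)^{p(x)-1}\mathcal H^{N-1}\llcorner\nu(x)^\perp$. This identifies the density. ∎

**Proposition 9.** *If $p$ is Lipschitz, every bounded local minimizer is locally Lipschitz.*

Here, and only here, we use a barrier and three standard interior results for Lipschitz exponents. The constants in (b) and (c) depend on $N$, $p_\pm$, the Lipschitz constant of $p$, and a bound for $|w|$.

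(a) Quasi-minimizers of $\int(1+|\nabla w|^{p(x)})$ are continuous [FZ, AT].

(b) If $w\ge0$ is bounded and $p(x)$-harmonic in $B_{10r}$, with $r\le1$, then $\sup_{B_r}w\le C(\inf_{B_r}w+r)$ [HKL].

(c) If $w$ is bounded and $p(x)$-harmonic in $B_1$, then $w\in C^1$ and $|\nabla w(0)|\le C$ [Fa].

*Proof.* Since $\lambda$ is bounded, (a) applies to $u$. So $U$ is open and $u$ is $p(x)$-harmonic in $U$. Fix $\Omega'\Subset\Omega$ and a small $d_0<\operatorname{dist}(\Omega',\partial\Omega)/3$. For $x\in U\cap\Omega'$, put $d=\min\{d_0,\operatorname{dist}(x,\{u=0\})\}$.

It suffices to prove $u(x)\le Cd$. Indeed, (b) then bounds $u_{x,d/10}$ in $B_1$, and (c) bounds $|\nabla u(x)|$. If $d=d_0$, the claim holds because $u$ is bounded. So assume that $u$ vanishes at some point of $\partial B_d(x)$.

On the annulus $R=\{d/10<|z-x|<2d\}$, let
$$\psi(z)=Md\,\big((d/|z-x|)^n-2^{-n}\big).$$
Fix $n\ge1$ with $(p_--1)(n+1)\ge N$. Then fix $M$, independently of $d$, so that $|\nabla\psi|\ge\sup\lambda^*$ in $R$. The function $\log|\nabla\psi|$ is bounded independently of $d$. So, if $d_0$ is small,
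$$\Delta_{p(z)}\psi\ge|\nabla\psi|^{p(z)-1}\Big(\frac1{2d}-|\nabla p|\,\big|\log|\nabla\psi|\big|\Big)>0\quad\text{a.e. in }R .$$
Moreover,
$$F_z(\nabla u)+\lambda\chi_U\ge F_z(\nabla\psi)+\lambda+DF_z(\nabla\psi)\cdot\nabla(u-\psi)\quad\text{a.e. in }R .$$
On $U$ this is convexity, and off $U$ it is the inequality $|\nabla\psi|\ge\lambda^*$.

If $u(x)/d$ exceeds a sufficiently large constant, then (b) gives $u\ge\psi$ on $\partial R$. We may then replace $u$ by $\max\{u,\psi\}$ in $R$. Integrating the last inequality over $R\cap\{\psi>u\}$ and using minimality gives
$$\int_R(\psi-u)^+\,\Delta_{p(z)}\psi\le0 .$$
Hence $u\ge\psi>0$ on $\partial B_d(x)$, a contradiction. ∎
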